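\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\def\ra{\rightarrow}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\fo{{\mathfrak o}}
\def\Burn{\mathrm{Burn}}
\def\Spec{\mathrm{Spec}}
\def\Res{\mathrm{R}}
\def\dlog{\operatorname{dlog}}

\title{Specialization, volume forms, and unirationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Our starting point is the theorem of Kontsevich and Tschinkel \cite{KT},
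building on Nicaise and Shinder \cite{NS}, that birational types specialize
in smooth proper families in characteristic zero. It raises two questions.
Is the assumption on the characteristic needed? Does unirationality
specialize, as rationality does? We do not settle either question in full,
but prove a partial result on each.

Let $\fo$ be any discrete valuation ring, with fraction field $K$ and residue
field $k$. A {\em good pair} $(\cX,\cD)$ consists of a smooth proper
$\fo$-scheme $\cX$, with geometrically connected fibers of dimension $n$, and
a divisor $\cD=\sum_{i\in I}\cD_i$ such that each intersection
$\cD_J=\cap_{j\in J}\cD_j$ is empty or smooth over $\fo$ of codimension $\#J$.
A {\em logarithmic form} on the pair is a nonzero section of
$$
\bigl(\Omega^n_{\cX_K/K}(\log \cD_K)\bigr)^{\otimes m},
\quad\text{for some } m\ge 1.
$$
There is no condition on its zeros.

\begin{theo}
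\label{theo:main}
Let $(\cX,\cD)$ and $(\cX',\cD')$ be good pairs over $\fo$. Suppose that a
birational map $\cX_K\dashrightarrow \cX'_K$ identifies a logarithmic form on
the first pair with a logarithmic form on the second. Then the special fibers
$\cX_0$ and $\cX'_0$ are birational over $k$.

In particular, $\cX_0$ is rational if $K(\cX_K)=K(f_1,\ldots,f_n)$ and
$\dlog f_1\wedge\cdots\wedge\dlog f_n$ is a logarithmic form on $(\cX,\cD)$.
\end{theo}

This holds in every dimension, in positive and mixed characteristic, and for
imperfect $k$. In residue characteristic zero it is contained in \cite{KT},
and \cite{CKT} gives a refinement for logarithmic volume forms. Both papers
rely on resolution of singularities and weak factorization. In arbitrary
characteristic, the case of a nonruled special fiber goes back to Matsusaka
and Mumford \cite{MM}; for threefolds, see \cite{dFF}. In the nonruled case
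the birational map itself specializes. In Theorem~\ref{theo:main} it need
not, already for translations of a torus.

Our proof uses neither resolution nor factorization. A form singles out a
polyhedral set of valuations, its skeleton. This idea, and the inequality
behind Proposition~\ref{prop:same}, come from \cite{KS}, \cite{MN},
\cite{Temkin}, and, for pairs, \cite{BM}. We recover the birational type of
the special fiber from the skeleton by means of the bounded Euler
characteristic, which plays a similar role in \cite{HK}.

The second result concerns the specialization homomorphism
$$
\rho:\Burn(k((t)))\ra \Burn(k)
$$
of \cite{KT}, which takes rational varieties to rational varieties.

\begin{theo}
\label{theo:uni}
Let $k$ be algebraically closed of characteristic zero and let $X$ be a conic
bundle over a rational surface over $k$. There exist a smooth projective
variety $Y$, unirational over $k((t))$, and an integer $N\ge 0$ such that
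$$
\rho([Y])=[X\times\bA^N].
$$
\end{theo}

Thus, if $\rho([Y])=[X]$ and unirationality of $Y$ implied unirationality of
$X$, then every conic bundle over $\bP^2$ would be unirational. This is
generally expected to fail for discriminants of large degree. The families we
construct are not asserted to be smooth. The main input is Koll\'ar's theorem
on rational curves over large fields \cite{Kollar}.

Section~\ref{sect:mon} attaches birational types to monomial valuations.
Theorem~\ref{theo:main} is proved in Section~\ref{sect:spec} and extended to
singular fibers in Section~\ref{sect:sing}. Section~\ref{sect:uni}, which is
independent of these, contains the proof of Theorem~\ref{theo:uni}.

\section{Monomial valuations}
\label{sect:mon}

Write $\Burn(k)$ for the free abelian group on isomorphism classes of finitely
generated field extensions of $k$, and $[Z]$ for the class of the function
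field of a variety $Z$.

Fix a uniformizer $t\in\fo$ and a good pair $(\cX,\cD)$ with function field
$L$. Unless stated otherwise, valuations of $L$ are real valued and extend the
valuation of $K$, with $v(t)=1$. The initial form of $g\in L^\times$ in the
graded ring of $v$ is denoted by $\tilde g$.

A {\em stratum} is a connected component $Z$ of the special fiber of some
$\cD_J$. For $J=\emptyset$ this is $\cX_0$. Put $r=\#J$ and let $z$ be the
generic point of $Z$. The regular local ring $\cO_z=\cO_{\cX,z}$ has
parameters $t,x_1,\ldots,x_r$, where the $x_i$ are equations of the components
of $\cD$ through $z$. For $a\in\bR_{>0}^r$, give these parameters the weights
$1,a_1,\ldots,a_r$. The ideals generated by monomials of weight $\ge\lambda$
filter $\cO_z$, with graded ring the polynomial ring
\begin{equation}
\label{eqn:gr}
k(Z)[\tilde t,\tilde x_1,\ldots,\tilde x_r].
\end{equation}
They define the {\em monomial valuation} $v_{Z,a}$; see
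\cite[Section 2.4]{MN}. We call
$$
\sigma_Z=\{v_{Z,a}\}\simeq \bR_{>0}^r
$$
the {\em cone} of $Z$. The cone of $\cX_0$ is a point.

A subset of $\bR^r$ is {\em polyhedral} if it is a finite Boolean combination
of closed half-spaces. A map is {\em piecewise affine} if it is affine on each
piece of a finite polyhedral partition.

\begin{lemm}
\label{lemm:mon}
\

\begin{enumerate}
\item For $g\in L^\times$, the function $a\mapsto v_{Z,a}(g)$ is piecewise
affine, with integral coefficients.
\item A valuation with center $z$ for which
$\tilde t,\tilde x_1,\ldots,\tilde x_r$ are algebraically independent over
$k(Z)$ belongs to $\sigma_Z$.
\end{enumerate}
\end{lemm}

\begin{proof}
Expand a nonzero $g\in\cO_z$ in the completion as a series of monomials in
$t,x_1,\ldots,x_r$, with coefficients that are units or zero. Let
$\mu_1,\ldots,\mu_l$ be the minimal monomials, for divisibility, among those
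that occur. Then $g=\sum u_j\mu_j$, where the $u_j$ are units of the
completion. By faithful flatness there is such an expression with
$u_j\in\cO_z$. These coefficients are again units, since the $\mu_j$ are
minimal generators of the ideal they generate.

For every valuation $v$ as in (2) we obtain $v(g)=\min_j v(\mu_j)$. Both
assertions follow.
\end{proof}

\begin{defi}
\label{defi:type}
Let $v$ be a valuation whose value group has finite rational rank $e$ and
whose residue field $\kappa(v)$ is finitely generated over $k$. Its
{\em type} is
$$
[v]:=[\kappa(v)(s_1,\ldots,s_{e-1})]\in\Burn(k),
$$
where the $s_i$ are indeterminates.
\end{defi}

The type does not refer to a model. For $v=v_{Z,a}$, formula \eqref{eqn:gr}
shows that $\kappa(v)$ is generated over $k(Z)$ by the Laurent monomials of
weight zero. These form a lattice of rank $r+1-e$. Hence
\begin{equation}
\label{eqn:type}
[v]=[Z\times\bA^r]\quad\text{for all } v\in\sigma_Z.
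\end{equation}

Since $Z$ is smooth, there are units $x_{r+1},\ldots,x_n\in\cO_z$ whose
residues form a separating transcendence basis of $k(Z)/k$. Then
$dx_1,\ldots,dx_n$ is a basis of $\Omega^1_{\cX/\fo}$ at $z$. The
$\fo$-linear derivations
$$
\theta_j=x_j\,\partial/\partial x_j,\quad j=1,\ldots,n,
$$
preserve $\cO_z$ and all its monomial ideals. Therefore, for $v\in\sigma_Z$,
\begin{equation}
\label{eqn:theta}
v(\theta_jg/g)\ge 0 .
\end{equation}
This holds first for nonzero $g\in\cO_z$, and then for all $g\in L^\times$, by
additivity of logarithmic derivatives. The $\theta_j$ thus induce
$k(\tilde t)$-derivations $\tilde\theta_j$ of the fraction field of
\eqref{eqn:gr}, and $\tilde\theta_j\tilde g/\tilde g$ is the residue of
$\theta_jg/g$.

\section{Specialization}
\label{sect:spec}

Let $\omega$ be a logarithmic form on $(\cX,\cD)$. After multiplication by a
unique power of $t$, it extends to a section of
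$\bigl(\Omega^n_{\cX/\fo}(\log\cD)\bigr)^{\otimes m}$ that does not vanish
identically on $\cX_0$. We then call it {\em normalized} on $\cX$. Put
\begin{equation}
\label{eqn:sigma}
\Sigma(\cX,\cD,\omega):=\coprod_Z\sigma_Z,
\end{equation}
where $Z$ runs over the strata on which the normalized section does not vanish
identically. The stratum $\cX_0$ always occurs.

\begin{prop}
\label{prop:same}
Let $(\cX,\cD)$ and $(\cX',\cD')$ be good pairs with the same function field
$L$, and let $\omega$ be a logarithmic form on both. Then
$$
\Sigma:=\Sigma(\cX,\cD,\omega)\quad\text{and}\quad
\Sigma':=\Sigma(\cX',\cD',\omega)
$$
are the same set of valuations. The identification is piecewise affine on
each cone.
\end{prop}

\begin{proof}
Let $\omega$ be normalized on $\cX$ and $t^{-c}\omega$ on $\cX'$. Exchanging
the pairs if necessary, we assume that $c\le 0$.

Let $w\in\sigma_{Z'}\subset\Sigma'$. Choose coordinates $y_1,\ldots,y_n$ and
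derivations $\theta_j$ at the generic point of $Z'$, as in
Section~\ref{sect:mon}. Then
$$
\omega=t^cf'\,(\dlog y_1\wedge\cdots\wedge\dlog y_n)^{\otimes m},
\quad w(f')=0.
$$
By properness, $w$ has a center $x\in\cX_0$. Choose
$x_1,\ldots,x_n\in\cO_{\cX,x}$ whose differentials form a basis of
$\Omega^1_{\cX/\fo}$ at $x$, such that $x_1,\ldots,x_s$ are equations of the
components of $\cD$ through $x$. Adding $1$ where necessary, we may assume
that $x_{s+1},\ldots,x_n$ are units. Then
$$
\omega=f\,(\dlog x_1\wedge\cdots\wedge\dlog x_n)^{\otimes m},
\quad f\in\cO_{\cX,x}.
$$
Comparing the two expressions gives
$$
c=w(f)+m\,w(\delta),\qquad \delta:=\det(\theta_jx_i/x_i).
$$
Both terms on the right are nonnegative, the second by \eqref{eqn:theta}.
Since $\Sigma'$ is nonempty, we find that $c=0$, and that
\begin{equation}
\label{eqn:zero}
w(f)=w(\delta)=0
\end{equation}
for every $w\in\Sigma'$.

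Let $\Lambda$ be the fraction field of the graded ring of $w$. By
\eqref{eqn:gr}, it is finitely and separably generated over $k(\tilde t)$, of
transcendence degree $n$. By \eqref{eqn:zero}, the matrix
$(\tilde\theta_j\tilde x_i)$ is invertible. So the $d\tilde x_i$ form a basis
of $\Omega^1_{\Lambda/k(\tilde t)}$, and $\Lambda$ is algebraic over
$k(\tilde t,\tilde x_1,\ldots,\tilde x_n)$. Hence
$\tilde t,\tilde x_1,\ldots,\tilde x_n$ are algebraically independent over
$k$.

The elements $\tilde x_{s+1},\ldots,\tilde x_n$ lie in the residue field of
$x$, and $x$ lies on a stratum $Z$ of dimension $n-s$. It follows that $x$ is
the generic point of $Z$, and that $\tilde t,\tilde x_1,\ldots,\tilde x_s$ are
algebraically independent over $k(Z)$. By Lemma~\ref{lemm:mon}(2),
$w\in\sigma_Z$. By \eqref{eqn:zero}, $f$ is a unit at $x$, so that
$w\in\Sigma$. Thus $\Sigma'\subseteq\Sigma$. As $c=0$, the argument is
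symmetric, and $\Sigma=\Sigma'$.

For the last assertion, fix a stratum $Z'$ of $\cX'$. Choose an affine
neighborhood $V$ of its generic point which meets no smaller stratum contained
in $Z'$. Let $g_i$ be finitely many generators of the $\fo$-algebra $\cO(V)$,
and $h_j$ finitely many generators of the ideal of $Z'\cap V$. A valuation
$v\in\Sigma'$ lies in $\sigma_{Z'}$ exactly when its center lies in
$Z'\cap V$, that is, when
$$
v(g_i)\ge 0\quad\text{and}\quad v(h_j)>0\quad\text{for all } i,j.
$$
Its coordinates in $\sigma_{Z'}$ are then the values of $v$ on the local
equations of $\cD'$. We conclude by Lemma~\ref{lemm:mon}(1).
\end{proof}

There is a unique finitely additive function $\chi$ on polyhedral subsets of
$\bR^r$ which takes the value $1$ on every nonempty closed convex polyhedron,
bounded or not \cite[Section I.7]{Barvinok}. By inclusion--exclusion over the
faces of the closed orthant,
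\begin{equation}
\label{eqn:chi}
\chi(\bR_{>0}^r)=\sum_{j=0}^r(-1)^j\binom{r}{j}=
\begin{cases}1,& r=0,\\ 0,& r\ge 1.\end{cases}
\end{equation}
We extend $\chi$ to finite disjoint unions of polyhedral sets. It is invariant
under piecewise affine bijections. Indeed, the pieces may be taken to be
relatively open convex polyhedra. An affine map which is injective on such a
piece is injective on its affine span, and affine isomorphisms preserve
$\chi$.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Identify the function fields by the given birational map, and let $\omega$ be
the common form. With $\Sigma=\Sigma'$ as in Proposition~\ref{prop:same}, put
$$
T:=\{v\in\Sigma \mid [v]=[\cX_0]\}.
$$
By \eqref{eqn:type}, $T$ is a union of cones of $\Sigma$, including the
zero-dimensional one. By \eqref{eqn:chi}, $\chi(T)=1$.

The same set is a union of cones of $\Sigma'$. Computing in these cones also
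gives $\chi(T)=1$, by Proposition~\ref{prop:same}. Hence $T$ contains the
zero-dimensional cone of $\Sigma'$, whose type is $[\cX'_0]$. Thus
$[\cX_0]=[\cX'_0]$.

For the second assertion, take $\cX'=\bP^n_{\fo}$ with its toric boundary.
\end{proof}

\begin{coro}
\label{coro:open}
Let $(\cX,\cD)$ and $(\cX',\cD')$ be good pairs with
$$
\cX_K\setminus\cD_K\simeq\cX'_K\setminus\cD'_K.
$$
If $(\cX_K,\cD_K)$ has nonnegative logarithmic Kodaira dimension, then $\cX_0$
and $\cX'_0$ are birational over $k$.
\end{coro}

\begin{proof}
Let $\omega$ be a logarithmic form on $(\cX,\cD)$. It is regular on
$\cX'_K\setminus\cD'_K$. Let $w$ be the order of vanishing along a component
of $\cD'_K$, a valuation trivial on $K$. The logarithmic derivations along
this component satisfy \eqref{eqn:theta}. Write $\omega$ in logarithmic
coordinates at the centers of $w$ on $\cX_K$ and $\cX'_K$, with coefficients
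$f$ and $f'$. As above, $w(f')=w(f)+m\,w(\delta)\ge0$. So $\omega$ is a
logarithmic form on $(\cX',\cD')$, and Theorem~\ref{theo:main} applies.
\end{proof}

\section{Singular fibers}
\label{sect:sing}

The proof only involves generic points of strata, so that singularities can be
allowed elsewhere. In this section $\fo$ is excellent and $k$ is perfect. We
follow the terminology of \cite[Chapter 2]{Kollar-book}. For a dlt pair, every
divisor whose center is contained in the non-snc locus has positive log
discrepancy. For an snc pair, the divisorial monomial valuations along strata
of the coefficient one part have log discrepancy zero.

\begin{theo}
\label{theo:dlt}
Let $\cX$ and $\cX'$ be normal proper flat $\fo$-schemes with integral special
fibers and the same function field $L$. Let $\Delta,\Delta'$ be effective
horizontal $\bQ$-divisors such that $(\cX,\cX_0+\Delta)$ and
$(\cX',\cX'_0+\Delta')$ are dlt. Suppose that some nonzero
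$\omega\in(\Omega^n_{L/K})^{\otimes m}$ has divisor $-m\Delta_K$ on $\cX_K$
and $-m\Delta'_K$ on $\cX'_K$. Then $\cX_0$ and $\cX'_0$ are birational over
$k$.
\end{theo}

\begin{proof}
Let $\cD$ be the support of $\Delta$, and let $\cX^\circ\subseteq\cX$ be the
open subset where $(\cX,\cD)$ satisfies the smoothness conditions of a good
pair. Since $k$ is perfect, $\cX^\circ$ contains every snc point of
$(\cX,\cX_0+\Delta)$ lying on $\cX_0$. Define $\Sigma$ by \eqref{eqn:sigma},
using the strata of $\cX^\circ$, and define $\Sigma'$ in the same way.

As before, let $\omega$ be normalized on $\cX$ and $t^{-c}\omega$ on $\cX'$,
with $c\le0$. The log discrepancies of a divisor $E$ for the two pairs are
$$
A(E)=1+\frac{\mathrm{ord}_E(\omega)}{m}-\mathrm{ord}_E(t),\qquad
A'(E)=A(E)-\frac{c}{m}\,\mathrm{ord}_E(t).
$$
Here the order of $\omega$ is taken in the relative dualizing sheaf.

A valuation $w\in\Sigma'$ with rational weights is a multiple of some
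$\mathrm{ord}_E$ with $A'(E)=0$. Then $A(E)\le0$, so the center of $w$ on
$\cX$ lies in $\cX^\circ$. The same holds for arbitrary weights. Indeed, by
Lemma~\ref{lemm:mon}(1), the weights for which the center lies outside
$\cX^\circ$ form a polyhedral set defined over $\bQ$, and such a set is empty
if it has no rational point.

The proof of Proposition~\ref{prop:same} now gives $c=0$ and
$\Sigma'\subseteq\Sigma$. By symmetry $\Sigma=\Sigma'$, and the rest of
Section~\ref{sect:spec} applies unchanged.
\end{proof}

\begin{rema}
The singularities in Theorem~\ref{theo:dlt} are not assumed to be B-rational
in the sense of \cite[Section 4]{KT}.
\end{rema}

\section{Unirationality}
\label{sect:uni}

From now on, $k$ is algebraically closed of characteristic zero. We recall
some constructions from \cite[Sections 3 and 4]{KT}. For a $k$-variety $V$,
the group $\Burn(V/k)$ is freely generated by pairs consisting of a scheme
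point of $V$ and a finitely generated extension of its residue field. Each of
its elements is thus a sum of contributions of the points of $V$.

Let $U$ be a smooth irreducible variety with a nonzero regular function $t$,
and put $U_0=\{t=0\}$. Let $\cY$ be a smooth irreducible variety, proper and
surjective over $U$. If the divisor $\{t=0\}$ on $\cY$ has snc support
$\cup_{i\in I}E_i$, put
$$
\partial(\cY):=\sum_{\emptyset\ne J\subseteq I}(-1)^{\#J-1}
[E_J\times\bA^{\#J-1}\ra U_0]\in\Burn(U_0/k).
$$
In general, $\partial(\cY)$ is computed on a log resolution which is an
isomorphism over $t\neq0$. It does not depend on the resolution
\cite[Section 4]{KT}. If $t:U\ra\bA^1$ is proper, the image of $\partial(\cY)$
in $\Burn(k)$ is $\rho([\cY_{k((t))}])$.

\begin{lemm}
\label{lemm:rel}
The class $\partial(\cY)$ depends only on the birational type of $\cY$ over
$U$.
\end{lemm}

\begin{proof}
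This is the argument of \cite[Section 3]{KT}. By weak factorization
\cite{AKMW}, applied to compactifications, two models are joined by blowups
and blowdowns with smooth centers. Each intermediate variety dominates one of
the two ends, so the factorization is over $U$.

A blowup with center $C\subseteq\{t=0\}$ does not change $\partial$, by
independence of the resolution. For any other center, we may assume, after a
modification over $t=0$, that $\cup E_i$ is snc and that $C$ is transverse to
all $E_J$. The blowup then replaces each $E_J$ by a birational variety.
\end{proof}

The construction is \'etale local. Let $U'\ra U$ be \'etale, and let
$u'\in U'_0$ be a closed point with image $u$. The components of the
$E_J\times_UU'$ which lie over $u'$ map bijectively and isomorphically to the
components of the $E_J$ which lie over $u$. So the contribution of $u'$ to
$\partial(\cY_{U'})$ equals the contribution of $u$ to $\partial(\cY)$.

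\begin{prop}
\label{prop:weil}
Let $X\ra W=\bP^1$ be a morphism of varieties whose generic fiber $S$ is
smooth, projective, and geometrically rational over $F=k(W)$. Suppose that $S$
is unirational over $F((s))$. Then there is a smooth projective variety $Y$,
unirational over $k((t))$, with $\rho([Y])=[X\times\bA^N]$ for some $N$.
\end{prop}

\begin{proof}
{\em Step 1.}
The coefficients of a unirational parametrization of given degree are subject
to finitely many polynomial equations and inequations over $F$. By Greenberg's
approximation theorem \cite{Greenberg}, a solution in $F((s))$ yields one in a
finite extension $L$ of $F(s)$ contained in $F((s))$. Thus $S$ is unirational
over $L=F(B)$, where $B$ is a smooth projective curve with a point
$b\in B(F)$.

Choose a finite Galois extension $E/F$ over which $S$ is rational. Call a
point of $W$ {\em bad} if it ramifies in $E$. The curve $B$ has infinitely
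many closed points whose residue field contains $E$: take preimages, under a
finite map $B\ra\bP^1_F$, of primitive elements of $E$. Choose distinct such
points $b_1,\ldots,b_l$, different from $b$, so that
$$
d:=\deg(b+b_1+\cdots+b_l)\ge 2g(B).
$$
This divisor is base point free, so it is the zero divisor of some
$\tau\in L$. The fiber of $\tau$ over $0$ is the spectrum of the \'etale
algebra
$$
A=F\times F(b_1)\times\cdots\times F(b_l).
$$
Since $S$ is rational over each $F(b_i)$, the Weil restriction
$\Res_{A/F}(S)$ is birational over $F$ to $S\times\bA^N$, with
$N=(d-1)\dim S$.

\smallskip
{\em Step 2.}
Choose $z\in L$, integral over $F[\tau]$, whose image generates $A$. Its
characteristic polynomial $P(\tau,z)\in F[\tau][z]$ is monic of degree $d$,
and
$$
L=F(\tau)[z]/(P(\tau,z)),\qquad A=F[z]/(P(0,z)).
$$
Rescaling $z$ by an element of $F^\times$, we may assume that the coefficients
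of $P$ are regular at the bad points. Let $\gamma\in F^\times$ be the
discriminant of $P(0,z)$, and put
$$
t:=\tau/\gamma^2.
$$
Then $L$ has degree $d$ over $F(t)$, the function field of $W\times\bA^1$. Let
$$
\cY\ra W\times\bA^1
$$
be a projective morphism from a smooth variety, with generic fiber birational
to $\Res_{L/F(t)}(S)$. Put $Y:=\cY_{k((t))}$.

The Weil restriction of a unirational parametrization of $S_L$ is a
unirational parametrization over $F(t)$. Since $F(t)$ is purely transcendental
over $k(t)$, the variety $Y$ is unirational.

Let $X'\ra W$ be a smooth projective variety with generic fiber birational to
$\Res_{A/F}(S)$, and put $\cY':=X'\times\bA^1$. We will show that
\begin{equation}
\label{eqn:goal}
\partial(\cY)=\partial(\cY')=[X'\ra W]\quad\text{in } \Burn(W/k).
\end{equation}
This proves the proposition, since $X'$ is birational to $X\times\bA^N$.

\smallskip
{\em Step 3.}
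The integral closure of $F[t]_{(t)}$ in $L$ is finite \'etale, with fiber $A$.
The Weil restriction of $S$ along it is smooth and projective, with special
fiber $\Res_{A/F}(S)$. Spread it out over a neighborhood of the generic point
of $W\times\{0\}$. By Lemma~\ref{lemm:rel}, the generic point of $W$
contributes equally to both sides of \eqref{eqn:goal}.

For a closed point $w\in W$, it suffices to find a connected \'etale
neighborhood $U$ of $(w,0)$ over which $\cY$ and $\cY'$ are birational. If $w$
is not bad, then $S$ is rational over the function field of an \'etale
neighborhood $W'$ of $w$. Over $U=W'\times\bA^1$, both Weil restrictions are
rational, of the same dimension.

\smallskip
{\em Step 4.}
Let $w$ be bad, and let $\cO$ be the henselization of $W\times\bA^1$ at
$(w,0)$. Put $\mathcal A=\cO[z]/(P(0,z))$ and let $\zeta\in\mathcal A$ be the
class of $z$. The element $\epsilon=(\partial P/\partial z)(0,\zeta)$ divides
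$\gamma$ in $\mathcal A$. By Taylor expansion,
$$
P(\gamma^2t,\zeta+\epsilon y)=\epsilon^2\bigl(y+y^2H(y)+tG(y)\bigr),
\quad G,H\in\mathcal A[y].
$$
The pair $(\mathcal A,t\mathcal A)$ is henselian, so the expression in
parentheses has a root $y\in t\mathcal A$. By Nakayama's lemma,
$\zeta+\epsilon y$ generates the $\cO$-algebra $\mathcal A$. We obtain a
surjection of free $\cO$-modules of rank $d$, hence an isomorphism of algebras
$$
\cO[z]/(P(\gamma^2t,z))\simeq\mathcal A.
$$
It is defined over some connected \'etale neighborhood $U$ of $(w,0)$. Thus
$$
L\otimes_{F(t)}k(U)\simeq A\otimes_Fk(U),
$$
and the two Weil restrictions are isomorphic over $k(U)$. This proves
\eqref{eqn:goal}.
\end{proof}

We use the following theorem of Koll\'ar \cite[Theorem 1.4]{Kollar}. On a
smooth projective separably rationally connected variety over a large field,
such as $F((s))$, every rational point lies on a very free rational curve
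defined over that field. The theorem is stated there for local fields; for
large fields see also \cite{Wittenberg}.

\begin{proof}[Proof of Theorem~\ref{theo:uni}]
The base of the conic bundle is birational to $W\times\bP^1$. After a
birational modification, $X$ maps to $W$ with generic fiber a smooth
projective conic bundle surface $S\ra\bP^1_F$. This surface is geometrically
rational, and $S(F)\neq\emptyset$ by Tsen's theorem.

Over $F((s))$ there is a very free morphism $\bP^1\ra S$. Its geometric
deformations join two general points, so it has positive degree over the base
$\bP^1$. The pullback of the conic bundle to this curve has a section, and is
therefore rational. Hence $S$ is unirational over $F((s))$, and
Proposition~\ref{prop:weil} applies.
\end{proof}

\begin{rema}
Over nonclosed fields, Koll\'ar's theorem already gives a similar conclusion
for smooth families. The constant family $S\times B\ra B$ has unirational
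generic fiber, and its fiber over $b$ is $S$. The purpose of
Proposition~\ref{prop:weil} is to pass to an algebraically closed residue
field. We do not know whether this can be done with a smooth family.
\end{rema}

\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki, and J.~W{\l}odarczyk.
Torification and factorization of birational maps.
{\em J. Amer. Math. Soc.} 15 (2002).

\bibitem[Bar]{Barvinok}
A.~Barvinok. {\em A course in convexity}.
Graduate Studies in Mathematics 54, Amer. Math. Soc., 2002.

\bibitem[BM]{BM}
M.~Brown and E.~Mazzon.
The essential skeleton of a product of degenerations.
{\em Compos. Math.} 155 (2019).

\bibitem[CKT]{CKT}
A.~Chambert-Loir, M.~Kontsevich, and Yu.~Tschinkel.
Burnside rings and volume forms with logarithmic poles.
arXiv:2301.02899.

\bibitem[dFF]{dFF}
T.~de Fernex and D.~Fusi.
Rationality in families of threefolds.
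{\em Rend. Circ. Mat. Palermo} 62 (2013).

\bibitem[Gre]{Greenberg}
M.~Greenberg.
Rational points in Henselian discrete valuation rings.
{\em Publ. Math. IH\'ES} 31 (1966).

\bibitem[HK]{HK}
E.~Hrushovski and D.~Kazhdan.
Integration in valued fields.
In {\em Algebraic geometry and number theory}, Progr. Math. 253, 2006.

\bibitem[Kol99]{Kollar}
J.~Koll\'ar.
Rationally connected varieties over local fields.
{\em Ann. of Math.} 150 (1999).

\bibitem[Kol13]{Kollar-book}
J.~Koll\'ar. {\em Singularities of the minimal model program}.
Cambridge Tracts in Mathematics 200, 2013.

\bibitem[KS]{KS}
M.~Kontsevich and Y.~Soibelman.
Affine structures and non-Archimedean analytic spaces.
In {\em The unity of mathematics}, Progr. Math. 244, 2006.

\bibitem[KT]{KT}
M.~Kontsevich and Yu.~Tschinkel.
Specialization of birational types.
{\em Invent. Math.} 217 (2019).

\bibitem[MM]{MM}
T.~Matsusaka and D.~Mumford.
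Two fundamental theorems on deformations of polarized varieties.
{\em Amer. J. Math.} 86 (1964).

\bibitem[MN]{MN}
M.~Musta\c{t}\u{a} and J.~Nicaise.
Weight functions on non-Archimedean analytic spaces and the
Kontsevich--Soibelman skeleton.
{\em Algebr. Geom.} 2 (2015).

\bibitem[NS]{NS}
J.~Nicaise and E.~Shinder.
The motivic nearby fiber and degeneration of stable rationality.
{\em Invent. Math.} 217 (2019).

\bibitem[Tem]{Temkin}
M.~Temkin.
Metrization of differential pluriforms on Berkovich analytic spaces.
In {\em Nonarchimedean and tropical geometry}, Springer, 2016.

\bibitem[Wit]{Wittenberg}
O.~Wittenberg.
La connexit\'e rationnelle en arithm\'etique.
In {\em Vari\'et\'es rationnellement connexes}, Panor. Synth\`eses 31, 2010.

\end{thebibliography}
\end{document}
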